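\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{A Short Proof of the Moderate Deviations and Central Limit Bounds for Streaming Data Transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Tan, and Khisti proved two achievability theorems for streaming over a discrete memoryless channel with a decoding delay of $T$ blocks, one in the moderate deviations regime and one in the central limit regime. We derive both from a single non-asymptotic bound for random tree codes under maximum likelihood decoding. The bound follows from one application of Markov's inequality, and it is evaluated with a second-order Taylor expansion and the ordinary central limit theorem. Neither the truncated-memory code nor the Berry--Esseen theorem is needed.

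The shorter argument also gives a stronger result in the central limit regime. Both remainder terms of the original theorem disappear, and its series of Gaussian tails is replaced by a strictly smaller quantity. Consequently, an asymptotic error probability $\epsilon$ is achievable with a backoff of $\sqrt{nV/T}\,Q^{-1}(\epsilon/2)$ nats per block from capacity, where $n$ is the blocklength and $V$ is the channel dispersion.
\end{abstract}

\section{Introduction}
A streaming transmitter learns its messages one at a time, and each message has its own deadline at the receiver. The standard tool for this problem is a tree code, in which every channel input depends on all the messages seen so far. For a fixed rate below capacity, the analysis of random tree codes under maximum likelihood (ML) decoding is classical \cite{Forney}; see also the account in \cite{SahaiMitter}. One sorts the incorrect paths by the time at which they leave the correct path and applies Gallager's block coding bound \cite{Gallager} to each class.

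When the rate approaches capacity with the blocklength $n$, two further regimes arise. In the central limit regime the gap to capacity is of order $1/\sqrt n$ and the error probability does not vanish. For block codes, this regime was studied by Strassen \cite{Strassen}, Hayashi \cite{Hayashi}, and Polyanskiy {\em et al.}~\cite{PPV}. In the moderate deviations regime, studied by Altu\u{g} and Wagner \cite{AW} and Polyanskiy and Verd\'u \cite{PV}, the gap closes more slowly and the error probability vanishes subexponentially. Lee, Tan, and Khisti \cite{LTK} carried both regimes over to streaming with a delay of $T$ blocks. They showed that the delay multiplies the achievable moderate deviations exponent by $T$, and that it divides the second-order backoff by roughly $\sqrt T$ for a range of parameters. Their sequel \cite{LTK2} adapts the first achievability proof to a finite stream and gives a matching converse for output symmetric channels and certain scalings.

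The two theorems of \cite{LTK} are proved with different codes. The first uses a tree code and a sequence of threshold tests. For the second, that analysis would produce a Berry--Esseen remainder of order $1/\sqrt{jn}$ for the paths that diverged $j$ blocks ago, and these remainders have a divergent sum. The proof in \cite{LTK} therefore introduces an encoder with periodically truncated memory, a three-stage decoder with six families of error events, and two memory parameters that balance a rate loss against the error probability. We know of no other proof of that theorem.

Here we prove both theorems with one code and one bound. Let $S_j$ be the information density accumulated over $j$ blocks, minus the logarithm of the number of message sequences of length $j$. We show that every error probability larger than
\begin{align}
\E\Big[\min\Big\{1,\sum_{j\ge T}e^{-S_j}\Big\}\Big] \label{eqn:intro}
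\end{align}
is achievable. A Chernoff bound turns \eqref{eqn:intro} into a geometric series, which settles the moderate deviations regime. In the central limit regime, the same series disposes of all large $j$, and the central limit theorem handles the finitely many terms that remain. Because the sum stays inside the minimum, we obtain the probability of a union of Gaussian events, whereas \cite{LTK} has the sum of their probabilities. The union bound is strict here, and the slack absorbs every $o(1)$ term. Hence no rate of convergence is needed.

The ingredients are not new. The code and the sorting of paths come from the classical analysis cited above. Clipping a conditional union bound at one is the idea of the random coding union bound \cite{PPV}, and its relaxation by Markov's inequality is standard, see e.g., \cite{MG}. Bounds of this type for the frame error rate of finite tree codes appear in \cite{Bacinoglu}. The Chernoff and Taylor steps follow \cite{Gallager,AW}; indeed, the moderate deviations exponent can also be reached by combining \cite{Forney} with the expansion of Gallager's function in \cite{AW}. For erasure channels, a related random walk, Martinian's information debt \cite{Martinian}, was used by Su {\em et al.}~\cite{Su,Su2} to find the error probability and the dispersion of random linear streaming codes. Our contribution is the reduction of both theorems of \cite{LTK} to \eqref{eqn:intro} and, above all, the resulting treatment of the central limit regime.

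Section~\ref{sec:model} recalls the model, and Section~\ref{sec:main} states the results and compares them with those of \cite{LTK}. Section~\ref{sec:proof} contains the complete proofs of the two theorems, and Section~\ref{sec:conclusion} closes the paper. A corollary is proved in the Appendix.

\subsection{Notation}
Logarithms are natural. We write $[i:j]=\{i,\dots,j\}$ and $g^k=(g_1,\dots,g_k)$, and boldface marks a block of $n$ channel symbols. The standard Gaussian tail function is $Q$.

Throughout, $W$ is a discrete memoryless channel (DMC) with finite alphabets $\mathcal X$ and $\mathcal Y$, capacity $C$, and dispersion $V$. For an input distribution $P$ with output distribution $PW$, the information density is
\begin{align}
i(x;y):=\log\frac{W(y|x)}{PW(y)},
\end{align}
and it is extended to blocks by summing over the coordinates. The dispersion is the smallest variance of $i(X;Y)$ over the capacity-achieving $P$, where $(X,Y)$ has distribution $P(x)W(y|x)$.\footnote{The definition by the conditional variance gives the same number, since $\E[i(X;Y)|X]=C$ almost surely for such $P$; see \cite[Lemma 62]{PPV}.} We fix a minimizing $P$, so that
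\begin{align}
\E[i(X;Y)]=C,\qquad \var[i(X;Y)]=V. \label{eqn:moments}
\end{align}

\section{Model}\label{sec:model}
We use the model of \cite{LTK}. Message $G_k$ reaches the encoder just before block $k$ and is due at the end of block $k+T-1$.

\begin{definition}[Streaming code]\label{def:code}
Let the messages $G_1,G_2,\dots$ be uniform on $\mathcal G=[1:M]$. An $(n,M,\epsilon,T)$-streaming code is a family of deterministic maps
\begin{align}
\phi_k:\mathcal G^k\to\mathcal X^n,\qquad \psi_k:\mathcal Y^{(k+T-1)n}\to\mathcal G,\qquad k\ge1,
\end{align}
with the following property. If $\mathbf X_k=\phi_k(G^k)$ is sent over $W$ in block $k$ and $\mathbf Y_k$ is received, then the estimates $\hat G_k=\psi_k(\mathbf Y^{k+T-1})$ obey
\begin{align}
\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\Pr(\hat G_k\ne G_k)\le\epsilon. \label{eqn:criterion}
\end{align}
\end{definition}

\section{Main Results}\label{sec:main}
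Fix a DMC with $V>0$ and a delay $T\ge1$. The first theorem is \cite[Theorem 1]{LTK}.

\begin{theorem}[Moderate deviations regime]\label{thm:MD}
Let the integers $M_n$ satisfy $\log M_n=nC-n\rho_n$ with $\rho_n>0$, $\rho_n\to0$, and $n\rho_n^2\to\infty$. Then there are $(n,M_n,\epsilon_n,T)$-streaming codes with
\begin{align}
\limsup_{n\to\infty}\frac{1}{n\rho_n^2}\log\epsilon_n\le-\frac{T}{2V}. \label{eqn:MD}
\end{align}
\end{theorem}

For $\mu>0$, let $Z_j$ be the sum of the first $j$ terms of a sequence of independent $\mathcal N(\mu,1)$ random variables, and put
\begin{align}
p_T(\mu):=\Pr(Z_j\le0\text{ for some }j\ge T).
\end{align}

\begin{theorem}[Central limit regime]\label{thm:CL}
Let $L>0$ and $\mu=L/\sqrt V$, and let the integers $M_n$ satisfy $\log M_n=nC-L\sqrt n+o(\sqrt n)$. Then there are $(n,M_n,\epsilon_n,T)$-streaming codes with
\begin{align}
\limsup_{n\to\infty}\epsilon_n\le p_T(\mu)<\sum_{j=T}^\infty Q(\mu\sqrt j). \label{eqn:CL}
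\end{align}
\end{theorem}

For comparison, \cite[Theorem 2]{LTK} asserts that for every $L>0$ and $0<\delta<1/2$ there are codes with
\begin{align}
\log M_n=nC-L\sqrt n+O(n^\delta\log n),\qquad
\epsilon_n\le\sum_{j=T}^\infty Q(\mu\sqrt j)+O(n^{-\delta/2}). \label{eqn:old}
\end{align}
To recover this from Theorem~\ref{thm:CL}, take $M_n=\lceil e^{nC-L\sqrt n}\rceil$. Since $V>0$ forces $C>0$, we have $\log M_n=nC-L\sqrt n+o(1)$. Since the second inequality in \eqref{eqn:CL} is strict, we have $\epsilon_n\le\sum_{j\ge T}Q(\mu\sqrt j)$ for all large $n$. Thus \eqref{eqn:old} holds, and for large $n$ it holds without either remainder term, apart from the rounding of $M_n$.

The next statement, proved in the Appendix, puts the bound in closed form.

\begin{corollary}\label{cor:closed}
The codes of Theorem~\ref{thm:CL} satisfy
\begin{align}
\limsup_{n\to\infty}\epsilon_n\le\min\Big\{2,\ \frac{1}{1-e^{-\mu^2/2}}\Big\}\,Q(\mu\sqrt T). \label{eqn:closed}
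\end{align}
\end{corollary}

This implies \cite[Corollary 3]{LTK}, where the prefactor is $\big(1+\frac1{\mu^2T}\big)/(1-e^{-\mu^2/2})$. That prefactor grows linearly in $T$ when $\mu\sqrt T$ is held fixed, while the one in \eqref{eqn:closed} never exceeds $2$. In particular, for every $\epsilon\in(0,1)$ and every $T$, the choice $L=\sqrt{V/T}\,Q^{-1}(\epsilon/2)$ gives $\limsup_n\epsilon_n\le\epsilon$.

\section{Proofs of the Main Theorems}\label{sec:proof}
\subsection{A non-asymptotic bound for both regimes}
Let $(X_l,Y_l)$, $l\ge1$, be independent copies of $(X,Y)$. For given $n$ and $M$, and integers $j,J\ge1$, define
\begin{align}
S_j:=\sum_{l=1}^{jn}i(X_l;Y_l)-j\log M,\qquad
\beta_J:=\E\Big[\min\Big\{1,\sum_{j\ge J}e^{-S_j}\Big\}\Big].
\end{align}

\begin{lemma}\label{lem:main}
An $(n,M,\epsilon,T)$-streaming code exists for every $\epsilon>\beta_T$.
\end{lemma}

We prove the lemma by random coding.

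\subsubsection{Encoding}
For all $u\ge1$ and $g^u\in\mathcal G^u$, draw the codewords $\mathbf X_u(g^u)$ independently from $P^n$, independently of the messages. Block $u$ carries $\mathbf X_u:=\mathbf X_u(G^u)$.

\subsubsection{Decoding}
At the deadline $t=k+T-1$ of $G_k$, the decoder finds a path $g^t\in\mathcal G^t$ that maximizes the likelihood $\prod_{u=1}^tW^n(\mathbf Y_u|\mathbf X_u(g^u))$, breaking ties by any fixed rule. It outputs the $k$-th entry of this path.

\subsubsection{Error analysis}
Condition on $\mathcal H:=(G^t,\mathbf X^t,\mathbf Y^t)$, which consists of the true path, its codewords, and the channel outputs. Let $\Lambda(g^t)$ be the likelihood of $g^t$ divided by that of $G^t$; the latter is positive almost surely. Suppose that $g^t$ first differs from $G^t$ in position $t-j+1$. Then its first $t-j$ codewords are the transmitted ones, and given $\mathcal H$, its last $j$ codewords are independent with distribution $P^n$. Therefore
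\begin{align}
\E[\Lambda(g^t)\,|\,\mathcal H]=\prod_{u=t-j+1}^t\frac{(PW)^n(\mathbf Y_u)}{W^n(\mathbf Y_u|\mathbf X_u)}=M^{-j}e^{-\tilde S_j}, \label{eqn:mean}
\end{align}
where $\tilde S_j:=\sum_{u=t-j+1}^ti(\mathbf X_u;\mathbf Y_u)-j\log M$.

There are at most $M^j$ such paths for each $j$, and every path with $g_k\ne G_k$ has $j\in[T:t]$. An error requires one of these paths to have $\Lambda(g^t)\ge1$. By Markov's inequality and \eqref{eqn:mean},
\begin{align}
\Pr(\hat G_k\ne G_k\,|\,\mathcal H)\le\Pr\Big(\sum_{g^t:\,g_k\ne G_k}\Lambda(g^t)\ge1\,\Big|\,\mathcal H\Big)\le\min\Big\{1,\sum_{j=T}^te^{-\tilde S_j}\Big\}.
\end{align}
The pairs $(\mathbf X_u,\mathbf Y_u)$ are i.i.d., so $(\tilde S_1,\dots,\tilde S_t)$ has the same distribution as $(S_1,\dots,S_t)$. Taking expectations, we find that the random code satisfies
\begin{align}
\Pr(\hat G_k\ne G_k)\le\beta_T\qquad\text{for every }k. \label{eqn:ensemble}
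\end{align}

\subsubsection{Fixing the codebook}
Choose an integer $F\ge T$ with $T/F\le\epsilon-\beta_T$. Restart the scheme every $F$ blocks, and output the estimate $1$ for the last $T-1$ messages of each such frame. The other messages are due within their own frame, so by \eqref{eqn:ensemble} the expected number of errors in a frame is at most $F\beta_T+T\le F\epsilon$. For each frame, fix a realization of its finite codebook for which the expected number of errors is at most $F\epsilon$. The first $N$ messages meet at most $N/F+1$ frames, so their average error probability is at most $\epsilon(1+F/N)$. This gives \eqref{eqn:criterion} and proves Lemma~\ref{lem:main}. \hfill$\blacksquare$

\begin{remark}
The bound \eqref{eqn:ensemble} holds for the infinite tree. The frames serve only to obtain a deterministic code without interchanging an expectation and the limit superior in \eqref{eqn:criterion}. They cost no rate, and any sufficiently large $F$ will do.
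\end{remark}

\subsection{Proof of Theorem \ref{thm:MD} for the moderate deviations regime}
Let $\log M_n=nC-n\rho_n$ with $\rho_n>0$ and $\rho_n\to0$. As $i(X;Y)$ takes finitely many values, the function $h(s):=\log\E[e^{-s(i(X;Y)-C)}]$ is smooth. By \eqref{eqn:moments}, it satisfies $h(s)=Vs^2/2+O(s^3)$ as $s\to0$. For $s=\rho_n/V$, independence gives
\begin{align}
\E[e^{-sS_j}]=e^{-j\theta_n},\qquad\text{where}\quad
\theta_n:=n\big(s\rho_n-h(s)\big)=(1+o(1))\frac{n\rho_n^2}{2V}. \label{eqn:theta}
\end{align}
For large $n$ we have $0<s\le1$ and $\theta_n>0$. Any nonnegative numbers $a_j$ then satisfy $\min\{1,\sum_ja_j\}\le\sum_ja_j^s$, because either some $a_j$ is at least $1$ or $a_j\le a_j^s$ for all $j$. Hence
\begin{align}
\beta_J\le\sum_{j\ge J}e^{-j\theta_n}=\frac{e^{-J\theta_n}}{1-e^{-\theta_n}}\qquad\text{for all }J\ge1. \label{eqn:tail}
\end{align}

Now assume also that $n\rho_n^2\to\infty$. Then $\theta_n\to\infty$, so $\beta_T<2e^{-T\theta_n}$ for large $n$. Lemma~\ref{lem:main} provides codes with $\epsilon_n=2e^{-T\theta_n}$,\footnote{In both proofs, we take $\epsilon_n=1$ for the finitely many $n$ that are not large enough.} and \eqref{eqn:MD} follows from \eqref{eqn:theta}. \hfill$\blacksquare$

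\subsection{Proof of Theorem \ref{thm:CL} for the central limit regime}
Here $\rho_n:=C-\frac1n\log M_n=(L+o(1))/\sqrt n$, so \eqref{eqn:theta} and \eqref{eqn:tail} apply with $\theta_n\to\mu^2/2$. Fix $J>T$. If $S_j>\log n$ for all $j\in[T:J-1]$, then the corresponding terms $e^{-S_j}$ add up to at most $J/n$. Thus
\begin{align}
\beta_T\le\Pr\Big(\min_{T\le j<J}S_j\le\log n\Big)+\frac Jn+\beta_J. \label{eqn:split}
\end{align}
The increments of the walk $S_j/\sqrt{nV}$ are independent, and by the central limit theorem each converges in distribution to $\mathcal N(\mu,1)$. It follows that $\min_{T\le j<J}(S_j-\log n)/\sqrt{nV}$ converges in distribution to $\min_{T\le j<J}Z_j$, which has no atom at $0$. The first term on the right of \eqref{eqn:split} therefore tends to $\Pr(\min_{T\le j<J}Z_j\le0)\le p_T(\mu)$. Bounding the last term by \eqref{eqn:tail}, we get
\begin{align}
\limsup_{n\to\infty}\beta_T\le p_T(\mu)+\frac{e^{-J\mu^2/2}}{1-e^{-\mu^2/2}}.
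\end{align}
Let $J\to\infty$ and apply Lemma~\ref{lem:main} with $\epsilon_n=\beta_T+1/n$. This proves the first inequality in \eqref{eqn:CL}.

For the second, let $K$ count the indices $j\ge T$ with $Z_j\le0$. Since $\Pr(Z_j\le0)=Q(\mu\sqrt j)$,
\begin{align}
\sum_{j=T}^\infty Q(\mu\sqrt j)=\E[K]\ge\Pr(K\ge1)+\Pr(K\ge2)\ge p_T(\mu)+Q(\mu\sqrt T)\,Q(\mu).
\end{align}
The last step holds because $K\ge2$ whenever the independent events $\{Z_T\le0\}$ and $\{Z_{T+1}-Z_T\le0\}$ both occur. The final product is positive, so the inequality is strict. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conclusion}
Both main theorems of \cite{LTK} follow from one bound on the ML error probability of a random tree code. The divergent sum that motivated the truncated memory in \cite{LTK} comes from applying a normal approximation to paths that left the true path long ago, and a Chernoff bound on those paths removes it. We have not revisited the variants in \cite[Section V]{LTK}, and we prove no converse. In particular, we do not claim that $p_T(\mu)$ is optimal. For $T=1$ it is not, since block codes achieve $Q(\mu)$ \cite{Strassen}.

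\appendix[Proof of Corollary \ref{cor:closed}]
By Theorem~\ref{thm:CL}, it suffices to bound $p_T(\mu)$ in two ways. First, the function
\begin{align}
e^{x^2/2}Q(x)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-xv-v^2/2}\,dv
\end{align}
is decreasing, so $Q(\mu\sqrt j)\le e^{-(j-T)\mu^2/2}Q(\mu\sqrt T)$ for $j\ge T$. Summing over $j$ and using \eqref{eqn:CL} gives $p_T(\mu)\le Q(\mu\sqrt T)/(1-e^{-\mu^2/2})$.

Second, write $Z_j=\mu j+B_j$, where $B$ is a standard Brownian motion. We use two textbook facts \cite[Chapters 1 and 2]{MP}. By time inversion, $\tilde B_v:=vB_{1/v}$, with $\tilde B_0:=0$, is again a standard Brownian motion. By the reflection principle, $\Pr(\min_{0\le v\le a}\tilde B_v\le-b)=2Q(b/\sqrt a)$ for all $a,b>0$. Since $Z_j\le0$ if and only if $\tilde B_{1/j}\le-\mu$,
\begin{align}
p_T(\mu)\le\Pr\Big(\min_{0\le v\le1/T}\tilde B_v\le-\mu\Big)=2Q(\mu\sqrt T).
\end{align}
The two bounds together give \eqref{eqn:closed}. \hfill$\blacksquare$

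\end{document}
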